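\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\def\FF{\mathbb{F}}\def\ZZ{\mathbb{Z}}\def\Qp{\mathbb{Q}_p}\def\OK{\mathcal{O}_K}
\def\cC{\mathcal{C}}\def\cJ{\mathcal{J}}\def\cP{\mathcal{P}}\def\fm{\mathfrak{m}}
\def\rhobar{\overline{\rho}}\def\eps{\varepsilon}\def\ds{d_{\mathrm s}}\def\dt{d_{\mathrm t}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\lev}{lev}\DeclareMathOperator{\hgt}{ht}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

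\title{The rank of multivariable $(\varphi,\OK^\times)$-modules under a genericity condition independent of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the unramified extension of $\Qp$ of degree $f$. We show that two local multiplicity conditions on a mod $p$ representation $\pi$ of $\GL_2(K)$ force the module $D_A(\pi)$ of \cite{BHHMS2} to be \'etale of rank $m2^f$, where $m$ is the multiplicity. Our genericity condition does not depend on $f$, whereas those of \cite{BHHMS3}, \cite{Wang} and \cite{Ber} grow linearly with $f$. For semisimple Galois representations and $f\geq3$, the result covers the whole generic range.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime, $K$ the unramified extension of $\Qp$ of degree $f$, and $\FF$ a large finite extension of $\FF_p$. Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS2} introduced a functor $D_A$ on mod $p$ representations of $\GL_2(K)$ which generalizes Colmez's functor for $\GL_2(\Qp)$. For the representations $\pi$ in the cohomology of Shimura curves, $D_A(\pi)$ is expected to be built from a tensor product of $f$ modules of rank $2$. Its explicit computations so far require $p$ to be large with respect to $f$. In this article we compute its rank without such a restriction.

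We first recall the functor. Let $N_0=\smat{1&\OK\\0&1}$, so that $\FF[\![N_0]\!]=\FF[\![Y_0,\dots,Y_{f-1}]\!]$ (see \S\ref{S:iw}). Let $A$ be the completion of $\FF[\![N_0]\!][1/(Y_0\cdots Y_{f-1})]$ for the total degree. Let $\pi$ be an admissible smooth representation of $\GL_2(K)$ over $\FF$ with a central character. We give $\pi^\vee$ the $\fm$-adic filtration, where $\fm$ is the maximal ideal of the Iwasawa algebra of the pro-$p$ Iwahori subgroup $I_1$ modulo its center. Then $D_A(\pi)$ is the completion of $A\otimes_{\FF[\![N_0]\!]}\pi^\vee$. It has a semilinear action of $\OK^\times$, and $\smat{p&0\\0&1}$ induces an equivariant $A$-linear map
\[\beta:D_A(\pi)\to A\otimes_{\varphi,A}D_A(\pi).\]
One says that $\pi$ is in $\cC$ if $\gr D_A(\pi)$ is finitely generated over $\gr A$. If in addition $\beta$ is bijective, $D_A(\pi)$ is an \'etale $(\varphi,\OK^\times)$-module.

Let $\rhobar:\operatorname{Gal}(\overline K/K)\to\GL_2(\FF)$ be continuous and generic in the sense of \cite[Def.~11.7]{BP12}. Up to twist, its restriction to inertia is
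\[\begin{pmatrix}\omega_f^{\sum_j(r_j+1)p^j}&*\\0&1\end{pmatrix}\qquad\text{or}\qquad\omega_{2f}^{\sum_j(r_j+1)p^j}\oplus\omega_{2f}^{p^f\sum_j(r_j+1)p^j}.\]
It is \emph{$n$-generic} if $n\leq r_j\leq p-3-n$ for all $j$, where $r_0$ is replaced by $r_0-1$ in the irreducible case. Let $D_0(\rhobar)$ be the representation of \cite[\S13]{BP12}, let $K_1=1+p\mathrm M_2(\OK)$ and let $m\geq1$. We consider the following conditions:
\begin{enumerate}
\item $\pi^{K_1}\cong D_0(\rhobar)^{\oplus m}$ as $\GL_2(\OK)$-representations;
\item $[\pi[\fm^3]:\chi]=[\pi[\fm]:\chi]$ for each character $\chi$ of the Iwahori subgroup occurring in $D_0(\rhobar)^{I_1}$.
\end{enumerate}
They hold for the representations coming from Shimura curves, under the hypotheses of \cite{BHHMS1} and \cite{Wang1}.

\begin{theorem}[\S\ref{S:ss} and \S\ref{S:red}]\label{T:main}
Suppose that $\pi$ satisfies (i) and (ii), and that either
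\begin{enumerate}[label=(\alph*)]
\item $\rhobar$ is semisimple and $2$-generic, or
\item $\rhobar$ is reducible and $5\leq r_j\leq p-9$ for all $j$.
\end{enumerate}
Then $\pi$ is in $\cC$, $\beta$ is an isomorphism and
\[\rank_AD_A(\pi)=m\,2^f.\]
\end{theorem}

For $m=1$ and $\rhobar$ reducible, Wang \cite[Thm.~1.1]{Wang} proved this conclusion when $2f+1\leq r_j\leq p-3-2f$ (and $r_0\geq4$ if $f=1$), which forces $p\geq4f+4$. The semisimple case \cite[Thm.~3.1.3]{BHHMS3} and Bertoletti's extension of \cite{Wang} to $m\geq1$ \cite{Ber} need bounds of the same kind. Case (b) contains Wang's range for all $f\geq3$, and it is nonempty for every $f$ once $p\geq17$. The rank can also be read off from the computation of $\gr\pi^\vee$ in \cite[\S2]{BHHMS4}, for $9$-generic $\rhobar$. That computation takes the dimensions of all the Iwahori Ext groups $\operatorname{Ext}^i(\chi,\pi)$ as a further hypothesis, which we do not need.

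One would like Theorem \ref{T:main} for every generic $\rhobar$. We obtain this for $\rhobar$ semisimple and $f\geq3$, because (i) and (ii) then force $\rhobar$ to be $2$-generic (Proposition \ref{P:opt}). We do not obtain it for nonsplit $\rhobar$: outside the range (b) we prove nothing, and for $f\leq2$ the range of \cite{Wang} is slightly larger than (b).

The proof has three steps.

\medskip\noindent\textbf{Step 1.} We introduce two degree functions on $\pi$ and prove that $\dt\big(\smat{p&0\\0&1}x\big)\leq\ds(x)$ (Proposition \ref{P:key}). This replaces the estimate of \cite[App.~B]{Wang}, which has an error term $(p-1)f$. The proof is a short induction on $x$, and it does not use (ii).

\medskip\noindent\textbf{Step 2.} For semisimple $\rhobar$, we iterate this inequality along the weight cycling of \cite[\S15]{BP12}. This gives (a).

\medskip\noindent\textbf{Step 3.} For nonsplit $\rhobar$, the inequality cannot be iterated directly. We use (ii) to write down $m2^f$ projective systems in an injective envelope of $\pi|_{I_1}$. A descent based on Step 1 then shows that they lie in $\pi$. This gives (b).

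\medskip
The use of projective systems comes from \cite[\S3]{BHHMS3}. The idea of moving up in such a system to exploit (ii) is taken from \cite[App.~B]{Wang}. The derivations $Y_{j-1}^p\partial/\partial Y_j$ behind Proposition \ref{P:inv} already appear in \cite[\S3.1.1]{BHHMS2}.

In the semisimple case we prove more. The lower bound does not need (ii), and the result applies to subrepresentations.

\begin{theorem}[\S\ref{S:ss}]\label{T:ss}
Suppose that $\rhobar$ is semisimple and $2$-generic, and that $\pi^{K_1}$ embeds in $D_0(\rhobar)^{\oplus m}$. Let $d$ be the length of $\soc_{\GL_2(\OK)}\pi$. Then $D_A(\pi)$ contains a free submodule of rank $d$ on which $\beta$ is injective. If (ii) holds, then $\pi$ is in $\cC$, $\beta$ is an isomorphism and $\rank_AD_A(\pi)=d$.
\end{theorem}

\subsection*{Organization of the article}

Sections \ref{S:comb}--\ref{S:ps} contain preliminaries. In \S\ref{S:deg} we prove the degree inequality, and in \S\ref{S:sys} we explain how projective systems determine the rank. We treat the semisimple case in \S\ref{S:ss} and the reducible case in \S\ref{S:red}.

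\subsection*{Notation}

Let $q=p^f$, fix $\FF_q\hookrightarrow\FF$ and put $\cJ=\ZZ/f\ZZ$. Vectors in $\ZZ^f$ are indexed by $\cJ$ and ordered coordinatewise. We write $e_j$ for the standard basis, $e^J=\sum_{j\in J}e_j$, and $\un c=(c,\dots,c)$. For $n\in\ZZ^f$ we put $\|n\|=\sum_jn_j$ and $n^\pm_j=\max(\pm n_j,0)$. We define
\[(Fn)_j=pn_{j+1},\qquad u(n)=Fn-n,\qquad u_j=u(e_j),\]
so that $\|u(n)\|=(p-1)\|n\|$. We write $i\equiv i'$ if $i-i'\in u(\ZZ^f)$. This means that $q-1$ divides $\sum_j(i_j-i'_j)p^j$.

Let $I$ be the upper Iwahori subgroup, $Z(I_1)$ the center of $I_1$, and $H$ the group of diagonal Teichm\"uller matrices. Let $\alpha^i$ be the character $\smat{[a]&0\\0&[d]}\mapsto(a/d)^{\sum_ji_jp^j}$ of $H$. We put
\[w=\smat{0&1\\1&0},\qquad\Pi=\smat{0&1\\p&0},\qquad\Phi=w\Pi=\smat{p&0\\0&1}.\]
Except in Proposition \ref{P:opt}, we assume that $\rhobar$ is $2$-generic, so $p\geq7$, and that $\pi^{K_1}$ embeds in $D_0(\rhobar)^{\oplus m}$.

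\section{Combinatorics of Serre weights}\label{S:comb}

In this section we parametrize the set $W(\rhobar)$ of Serre weights of $\rhobar$ and the associated characters. We begin with a lemma on carries.

\begin{lemma}\label{L:carry}
Suppose that $a-b=z+u(n)$ with $a,b\geq0$ and $z\leq\un{p-1-g}$, where $1\leq g\leq p-1$. Then $\|b\|\geq g\|n^-\|$. The inequality is strict if $b\neq0$ and $z\neq\un{p-1-g}$.
\end{lemma}

\begin{proof}
If $n_{j+1}<0$, then $b_j\geq pn^-_{j+1}-n^-_j-z_j\geq(g+1)n^-_{j+1}-n^-_j$. Sum over these $j$. If $n^-\neq0$ and equality holds, then the support of $n^-$ is stable under translation. It is therefore all of $\cJ$, and $z=\un{p-1-g}$.
\end{proof}

Put $r=(r_j)_j$ and $h=r+\un1$. Let $\iota_j$ be the permutation $x\mapsto1-x$ of $\{0,1\}$, except that $\iota_0$ is the identity if $\rhobar$ is irreducible. For $J\subseteq\cJ$ we define
\begin{equation}\label{E:weights}
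k^J_j=h_je^J_{j+1}-e^J_j\,\iota_j(e^J_{j+1}),\qquad s^J=r-2k^J+u(e^J),\qquad\sigma_J=(s^J)\otimes{\det}^{\sum_jk^J_jp^j}.
\end{equation}
With $t_j=\iota_j(0)-\iota_j(1)=\pm1$, we have $s^J_j=r_j+t_je^J_j$ if $j+1\notin J$, and $s^J_j=p-2-r_j-t_je^J_j$ otherwise. By \cite[\S11]{BP12} and \cite[Prop.~A.3]{Bre14}, there is $J_{\rhobar}\subseteq\cJ$ such that $W(\rhobar)=\{\sigma_J:J\subseteq J_{\rhobar}\}$ up to twist. If $\rhobar$ is semisimple, then $J_{\rhobar}=\cJ$. From now on $J$ denotes a subset of $J_{\rhobar}$.

We call $\sigma_\emptyset$ the \emph{origin}. If $\rhobar$ is semisimple, any $\sigma_{J_1}$ can serve as the origin. Indeed, \eqref{E:weights} remains valid up to twist if we replace $r$ by $s^{J_1}$, multiply $t_j$ by $(-1)^{e^{J_1}_j+e^{J_1}_{j+1}}$, and replace $J$ by the symmetric difference $J\Delta J_1$. Sections \ref{S:comb}--\ref{S:sys} apply to any origin. For any origin, $2$-genericity gives
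\[\un2\leq s^J\leq\un{p-4},\qquad\un3\leq h\leq\un{p-3}.\]
Let $\chi(i)$ be the character of $H$ on $\sigma_\emptyset^{I_1}$ multiplied by $\alpha^{-i}$, and let $\pi_i$ be the $\chi(i)$-eigenspace of $\pi$. Thus $H$ acts on $\sigma_J^{I_1}$ by $\chi(k^J)$.

Let $\cP$ be the set of vectors $k$ with $k_j=h_j\delta_{j+1}-\eta_j$, where $\delta,\eta\in\{0,1\}^f$ satisfy for each $j$
\[\eta_j=\delta_j,\qquad\text{or}\qquad j\in J_{\rhobar}\text{ and }\eta_j=\iota_j(\delta_{j+1}).\]
We write $\delta=\delta(k)$. By Lemma \ref{L:carry}, distinct elements of $\cP$ are not congruent. We call $k\in\cP$ \emph{maximal} if $k+e_j\notin\cP$ for all $j$. There is exactly one maximal element for each $\delta$, and it has $\eta\leq\delta$. Each $k^J$ is maximal. We put
\[\kappa(k)=k+u\big((1-\delta_j\eta_j)_j\big).\]
Then $\|\kappa(k)\|=(p-1)f+\sum_j\nu_j$, where
\begin{equation}\label{E:nu}
\nu_j=0,\ -1,\ h_{j-1},\ h_{j-1}-p\qquad\text{for}\qquad(\delta_j,\eta_j)=(0,0),\ (0,1),\ (1,0),\ (1,1).
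\end{equation}

For $S\subseteq\cJ$, let $\ell^{J,S}_j=p-1$ if $j+1\in S$, and $\ell^{J,S}_j=s^J_j$ otherwise. Put
\[\tilde k^{J,S}=k^J+s^J-\ell^{J,S}+u(e^S)=k^J+\sum_{j+1\in S}\big((s^J_j+1)e_j-e_{j+1}\big).\]
Let $k^{J,S}\in\cP$ be given by $\delta=e^{J\Delta S}$, with $\eta_j=\iota_j(\delta_{j+1})$ for $j\in J$ and $\eta_j=\delta_j$ for $j\notin J$. Every element of $\cP$ has this form. We call $j\in J$ \emph{bad} for $(J,S)$ if $k^{J,S^c}$ has $\delta_j=\eta_j=1$. A bad index lies in $S$.

\begin{lemma}\label{L:comb}
\begin{enumerate}
\item We have $\tilde k^{J,S}=k^{J,S}+u(e^{J\cap S})$.
\item We have $k^J+\ell^{J,S}=\kappa(k^{J,S^c})+\sum_{j\text{ bad}}u_j$. The $j$-th coordinate of this vector is $-2$, $-1$, $h_j-2$ or $h_j-1$ modulo $p$.
\item If $j$ is bad, $J'=J\setminus\{j\}$ and $S'=S\setminus\{j\}$, then $k^{J'}+\ell^{J',S'}=k^J+\ell^{J,S}-u_j$.
\end{enumerate}
\end{lemma}

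\begin{proof}
By \eqref{E:weights}, $k^J_j+s^J_j+1=h_j(1-e^J_{j+1})-e^J_j\iota_j(1-e^J_{j+1})+pe^J_{j+1}$. This gives (i) and the congruence in (ii). Since $\ell^{J,S}+\ell^{J,S^c}=s^J+u(\un1)$, part (i) for $S^c$ gives $k^J+\ell^{J,S}=k^{J,S^c}+u(e^{J\cup S})$. The equality in (ii) follows. So does (iii), because $k^{J',(S')^c}=k^{J,S^c}$.
\end{proof}

\section{The Iwasawa algebra}\label{S:iw}

In this section we study the reordering of products in $\Lambda=\FF[\![I_1/Z(I_1)]\!]$. With sums over $x\in\FF_q^\times$, we put
\[Y_j=\sum x^{-p^j}\smat{1&[x]\\0&1},\qquad Z_j=\Pi Y_j\Pi^{-1},\qquad X_j=-\sum x^{-p^j}\smat{1+p[x]&0\\0&1}.\]
In multi-index notation we have
\begin{equation}\label{E:Phi}
Y^{Fa}\Phi=\Phi Y^a,\qquad X^c\Phi=\Phi X^c,\qquad Z^b\Phi=\Phi Z^{Fb}.
\end{equation}
Let $\lambda$ be a word containing the letters $Y_j$, $Z_j$, $X_j$ respectively $a_j$, $b_j$, $c_j$ times. We put
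\begin{gather*}
\pos\lambda=a-b,\qquad\lev\lambda=\|b\|+\|c\|,\qquad\val\lambda=\|\pos\lambda\|+(p-1)\lev\lambda,\\
\deg\lambda=\|a\|+\|b\|+2\|c\|,\qquad\deg^+\lambda=\deg\lambda+\tfrac12\|c\|.
\end{gather*}
Then $\lambda\pi_i\subseteq\pi_{i-\pos\lambda}$, and $\deg\lambda\leq\val\lambda<p\deg\lambda$ if $\lambda\neq1$. Whenever we discuss a word, $a,b,c$ denote its exponents.

A \emph{monomial} is a word $Y^aX^cZ^b$. This section applies equally to the order $Z^bX^cY^a$, which we use in \S\ref{S:red}. By \cite[\S5.3]{BHHMS1}, the monomials of degree at least $n$ form a topological basis of $\fm^n$. Moreover, the classes of the $X_j$ are central in $\gr\Lambda$, and the quotient by them is commutative. A monomial is \emph{deep} if it is not of the form $Y^\ell$ with $\ell\leq\un{p-1}$. The deep monomials form a topological basis of the kernel of $\Lambda\to\FF[I_1/K_1]$.

Suppose that $\pos\lambda'=\pos\lambda+u(n)$. We write $\lambda\to\lambda'$ if
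\begin{equation}\label{E:arrow}
\frac{\val\lambda'-\val\lambda}{p-1}=\|n\|+\lev\lambda'-\lev\lambda\ \geq\ 2\|n^-\|.
\end{equation}
We write $\lambda\prec\lambda'$ if in addition $\deg^+\lambda<\deg^+\lambda'$. Both relations are transitive and compatible with multiplication by words.

\begin{lemma}\label{L:order}
\begin{enumerate}
\item A word $\lambda$ equals the monomial with the same letters plus a convergent combination of monomials $\lambda'\succ\lambda$.
\item For $a\geq\un1$, the element $X_jY^a-Y^aX_j-a_jY^{a+u_j}$ is a convergent combination of monomials $\lambda$ with $\val\lambda>\|a\|+p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat words $\lambda$ with two letters, since the reordering process then converges for $\deg^+$. Let $\lambda'$ occur in their commutator. By $H$-equivariance, $\pos\lambda'=\pos\lambda+u(n)$ for some $n$. The description of $\gr\Lambda$ gives $\deg^+\lambda'>\deg^+\lambda$.

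For $[Y_i,Z_j]$ and $[Y_i,X_j]$, the monomial $\lambda'$ is deep and $\lev\lambda=1$. If $n\geq0$, deepness excludes the case $n=0$, $\lev\lambda'=0$, so \eqref{E:arrow} holds. Otherwise, Lemma \ref{L:carry} with $g=p-2$ gives $\|n\|+\lev\lambda'-1\geq(p-3)\|n^-\|-1\geq2\|n^-\|$.

For $[X_i,Z_j]$, the monomial $\lambda'$ contains no $Y$ and is not $Z_j$. Hence $b=e_j-u(n)$, and $n\leq0$ by Lemma \ref{L:carry}. The left side of \eqref{E:arrow} is then $(p-2)\|n^-\|+\|c\|-1\geq2\|n^-\|$.

(ii) We have $\smat{1&[x]\\0&1}=1-\sum_ix^{p^i}Y_i$ modulo terms of degree at least $2$. Hence conjugation by $\smat{1+p[x]&0\\0&1}$ sends $Y_i$ to $Y_i+x^{p^i}Y_{i-1}^p$ modulo terms of degree greater than $p$. So $[X_j,Y_i]$ is $Y_{j-1}^p$ if $i=j$ and $0$ otherwise, modulo monomials with $\val>p$. We conclude by the Leibniz rule and (i).
\end{proof}

\section{The principal series}\label{S:ps}

In this section we recall the facts from \cite{BP12} that we need, and restate them in $R=\FF[\![\GL_2(\OK)/Z(I_1)]\!]$.

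The following is in \cite[\S2]{BP12}; see also \cite[\S3]{Wang}. The weight $\sigma_J$ occurs in $\Ind_I^{\GL_2(\OK)}\chi$ for exactly $2^f$ characters, namely $\chi=\chi(k^{J,S})$ for $S\subseteq\cJ$. Each of these inductions is multiplicity-free, with constituents $\tau_T$ indexed by $T\subseteq\cJ$. Its subrepresentation with cosocle $\tau_T$ contains $\tau_{T'}$ if and only if $T'\subseteq T$. In the induction of $\chi(k^{J,S})$ we have $\sigma_J=\tau_T$ for $T=\{j:j+1\notin S\}$. Applying $Y^{\ell^{J,S}}w$ to the canonical generator gives a basis of $\sigma_J^{I_1}$ in the quotient with socle $\sigma_J$.

By \cite[\S\S13--14]{BP12}, $D_0(\rhobar)=\bigoplus_{\sigma\in W(\rhobar)}D_{0,\sigma}$ is multiplicity-free and $\soc D_{0,\sigma}=\sigma$. Every constituent of the $\GL_2(\FF_q)$-injective envelope of a weight in $W(\rhobar)$ occurs in $D_0(\rhobar)$. Finally, by \cite[Prop.~4.2]{Bre14},
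\begin{equation}\label{E:inv}
D_0(\rhobar)^{I_1}\cong\bigoplus_{k\in\cP}\chi(k).
\end{equation}
This last statement holds for all generic $\rhobar$.

Let $\eps_J\in R$ be an idempotent which acts on $\sigma_J$ as the $H$-equivariant projector onto $\sigma_J^{I_1}$, and which kills the other simple modules. We choose it so that $H$ acts on it by $\chi(k^J)$ on both sides. We put
\[B_{J,S}=\eps_JY^{\ell^{J,S}}w.\]
This operator kills $\pi_i$ unless $i\equiv k^{J,S}$.

\begin{lemma}\label{L:B}
\begin{enumerate}
\item We have $\eps_JR=\sum_SB_{J,S}\Lambda$.
\item In the situation of Lemma \ref{L:comb}(iii), we have $B_{J,S}\in\eps_JRB_{J',S'}+\eps_JR\fm$. Moreover, $\eps_JR\eps_{J'}$ kills $\pi^{K_1}$.
\item If $0\neq y\in\pi$, then $B_{J,S}\lambda y\neq0$ for some $J,S$ and some monomial $\lambda$. If $y\notin\pi^{K_1}$, we can take $\lambda$ deep.
\end{enumerate}
\end{lemma}

\begin{proof}
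We have $R/R\fm=\bigoplus_\chi\Ind_I^{\GL_2(\OK)}\chi$. The $B_{J,S}$ form a basis of $\eps_J(R/R\fm)$, so (i) follows from Nakayama's lemma.

In (ii), the images of $B_{J,S}$ and $B_{J',S'}$ lie in the same induction, by Lemma \ref{L:comb}(iii). The second generates the subrepresentation with cosocle $\sigma_{J'}$. This contains $\sigma_J$ because $S'\subseteq S$, so it contains the first. The last assertion of (ii) holds because $\sigma_{J'}$ occurs in $\pi^{K_1}$ only in the socle.

For (iii), $Ry$ contains some $\sigma_J$, so $\eps_JRy\neq0$ and we apply (i). If $y\notin\pi^{K_1}$, we apply this to a nonzero vector $(g-1)y$ with $g\in K_1$.
\end{proof}

\section{The degree functions}\label{S:deg}

In this section we prove the main estimate. For an $H$-eigenvector $x\in\pi$, with $\lambda$ running through the words, we define
\begin{align*}
\ds(x)&=\max\{\|\kappa(k)\|+p\deg\lambda:\ k\in\cP,\ 0\neq\lambda x\in\pi_k\},\\
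\dt(x)&=\max\{\|\tilde k^{J,S}\|+\val\lambda:\ B_{J,S}\lambda x\neq0\}.
\end{align*}
The subscripts refer to the source and the target of $\Phi$. Both functions are finite for $x\neq0$, and we set them equal to $-\infty$ at $0$. By Lemma \ref{L:order}, the maxima are attained on monomials. Clearly
\[\ds(\lambda x)\leq\ds(x)-p\deg\lambda,\qquad\dt(\lambda x)\leq\dt(x)-\val\lambda.\]

\begin{lemma}\label{L:low}
If $0\neq y\in\pi_i$ and $i\leq\un{p-4}$, then $\dt(y)\geq\|i\|$. If equality holds, then $B_{J,S}Y^ay\neq0$ for some $J,S,a$ with $\tilde k^{J,S}+a=i$.
\end{lemma}

\begin{proof}
Choose $B_{J,S}\lambda y\neq0$ and write $k^{J,S}+\pos\lambda=i+u(n)$. Then
\[\|\tilde k^{J,S}\|+\val\lambda=\|i\|+(p-1)\big(|J\cap S|+\|n\|+\lev\lambda\big).\]
Lemma \ref{L:carry} gives $\lev\lambda\geq2\|n^-\|$. So the bracket is nonnegative, and it vanishes only if $J\cap S=\emptyset$, $n=0$ and $\lev\lambda=0$.
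\end{proof}

An \emph{exponent} of $x$ \emph{of type $J$} is a vector $k^J+a$ with $\eps_JY^a\Phi x\neq0$, or a vector $\tilde k^{J,S}+a$ with $B_{J,S}Y^a\Phi x\neq0$. If $z$ is an exponent of $x$, then $x\in\pi_z$. We also put
\[\Sigma(x)=\{\kappa(k)+Fa:\ k\in\cP,\ 0\neq Y^ax\in\pi_k,\ \|\kappa(k)+Fa\|=\ds(x)\}.\]

\begin{proposition}\label{P:key}
Let $x\in\pi$ be an $H$-eigenvector.
\begin{enumerate}
\item We have $\dt(\Phi x)\leq\ds(x)$, and $\|z\|\leq\ds(x)$ for every exponent $z$ of $x$.
\item Let $z$ be an exponent with $\|z\|=\ds(x)$. Then $z\in\Sigma(x)$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $z$ is of type $\emptyset$;
\item $h\leq\un{p-5}$, and for all $j$ the $j$-th coordinate of each element of $\Sigma(x)$ is $-1$ or $h_j-1$ modulo $p$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the least $n$ such that $\fm^nx=0$. So the proposition holds for $\lambda x$ whenever $\lambda\neq1$.

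\medskip\noindent\textbf{Step 1: deep monomials.} Let $\lambda=Y^{\ell+Fa}X^cZ^b$ be deep, with $0\leq\ell\leq\un{p-1}$. By \eqref{E:Phi}, $\lambda\Phi x=Y^\ell\Phi x'$ where $x'=Y^aX^cZ^{Fb}x$. We have
\[\ds(x')\leq\ds(x)-\val\lambda+\|\ell\|.\]
If equality holds, then $b=c=0$ and $\Sigma(x')+Fa\subseteq\Sigma(x)$, so $x'$ inherits condition (b). By induction, the proposition holds for the exponents coming from deep monomials. Moreover, $B_{J,S}\lambda\Phi x\neq0$ implies $\|\tilde k^{J,S}\|+\val\lambda\leq\ds(x)$, with strict inequality if $\lev\lambda>0$.

It remains to treat the exponents $z$ coming from $Y^\ell$ with $\ell\leq\un{p-1}$.

\medskip\noindent\textbf{Claim.} Suppose that $\eps_JY^a\Phi\lambda x\neq0$ and $z-k^J-a\leq\un{p-2}$. If $\lambda\neq1$, then $\|z\|<\ds(x)$. If $\lambda=1$, then $z=k^J+a$ or $\|z\|<\|k^J+a\|$.

\smallskip Indeed, write $\pos\lambda=z-k^J-a+u(n)$. Lemma \ref{L:carry} gives $\lev\lambda\geq\|n^-\|$, so $\val\lambda\geq\|z-k^J-a\|$. If $\lambda\neq1$, induction gives $\|k^J+a\|\leq\ds(\lambda x)<\ds(x)-\val\lambda$. If $\lambda=1$, then $n\geq0$. This proves the claim.

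\medskip\noindent\textbf{Step 2: $z=k^J+\ell^{J,S}$ with $B_{J,S}\Pi x\neq0$.} If there is no bad index, then $z=\kappa(k)$ for some $k\in\cP$ by Lemma \ref{L:comb}(ii). Since $x\in\pi_k$, both assertions follow from the definitions. This covers type $\emptyset$.

Otherwise let $j,J',S'$ be as in Lemma \ref{L:comb}(iii). Put $\ell'=\ell^{J',S'}$ and $z'=k^{J'}+\ell'=z-u_j$. If $\eps_JR\fm\Pi x\neq0$, then $\|z\|<\ds(x)$ by Lemma \ref{L:B}(i) and the claim. So by Lemma \ref{L:B}(ii), we may assume that $y=Y^{\ell'}\Phi x\in\pi_{k^{J'}}$ is not fixed by $K_1$. Choose a deep $\lambda$ with $B_{J'',S''}\lambda y\neq0$, and write
\[k^{J'',S''}+\pos\lambda=k^{J'}+u(n).\]

We first show that $\|n\|+\lev\lambda\geq1$. We have $k^{J'}-k^{J'',S''}\leq h+\un1\leq\un{p-2}$. Equality in every coordinate would force $-\un1\in\cP$ and $r=\un{p-4}$. Then $J_{\rhobar}=\cJ$, all $t_j=1$ and $s^{\cJ}=\un1$, which is excluded. If $b\neq0$, the strict form of Lemma \ref{L:carry} now gives the assertion. If $b=0$, then $n\geq0$, and the case $n=0$, $\lev\lambda=0$ is impossible because $\lambda$ is deep.

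Expand $\lambda Y^{\ell'}$ into monomials. They are all deep, and one of them, say $\lambda'$, satisfies $B_{J'',S''}\lambda'\Phi x\neq0$. By Step 1 and Lemma \ref{L:order},
\[\ds(x)\geq\|\tilde k^{J'',S''}\|+\val\lambda'\geq\|z'\|+(p-1)(\|n\|+\lev\lambda)\geq\|z\|.\]

We show that $\ds(x)=\|z\|$ is impossible in case (b). Suppose that it holds. Then $\tilde k^{J'',S''}=k^{J'',S''}$ and $\|n\|+\lev\lambda=1$, so $n\geq0$ by Lemma \ref{L:carry} with $g=3$. By \eqref{E:arrow}, $\pos\lambda'=\pos\lambda+\ell'+u(n')$ with $n'\geq0$. By Step 1, $\lev\lambda'=0$ and $z'+u(n+n')\in\Sigma(x)$. Hence $\|n+n'\|=1$, that is, $z'+u_i\in\Sigma(x)$ for some $i\in\cJ$. By Lemma \ref{L:comb}(ii), the $i$-th coordinate of this vector is $-3$, $-2$, $h_i-3$ or $h_i-2$ modulo $p$. This contradicts (b).

\medskip\noindent\textbf{Step 3: $z=k^J+\ell$ with $\eps_JY^\ell\Phi x\neq0$.} Applying Lemma \ref{L:B}(i) to $\eps_JY^\ell w$, we find $S$ and $\lambda$ with $\eps_JY^{\ell^{J,S}}\Phi\lambda x\neq0$. Since $\ell-\ell^{J,S}\leq\un{p-2}$, we conclude by the claim and Step 2.

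\medskip\noindent\textbf{Step 4: $z=\tilde k^{J,S}+\ell$ with $B_{J,S}Y^\ell\Phi x\neq0$.} This vector is $\eps_JY^{\ell^{J,S}}(wY^\ell w)\Pi x$. We expand $wY^\ell w$ using $\GL_2(\OK)=N_0wI\sqcup I$. For some $a\geq0$ and some $\lambda$, we get
\[\eps_JY^{\ell^{J,S}+a}\Phi\lambda x\neq0\qquad\text{or}\qquad\eps_JY^{\ell^{J,S}}\lambda\Pi x\neq0.\]
In the first case, the $j$-th coordinate of $z-k^J-\ell^{J,S}-a$ is at most $s^J_j+1$ if $j+1\in S$, and at most $p-1-s^J_j$ otherwise. We conclude by the claim and Steps 1 and 3.

In the second case, we apply Lemma \ref{L:B}(i) to $\eps_J$. We find $S'$ and $\lambda'$ with $\eps_JY^{\ell^{J,S'}}\Phi\lambda'x\neq0$ and $\deg\lambda'\geq\|\ell^{J,S}\|\geq f$. By induction, $\ds(x)\geq\|k^J+s^J\|+pf>\|z\|$.
\end{proof}

\section{Projective systems in $\pi$}\label{S:sys}

In this section we give an upper bound and a lower bound for the rank. We let $\Lambda$ act on $\pi^\vee$ on the right, by $(\zeta\lambda)(x)=\zeta(\lambda x)$. On $\FF[\![N_0]\!]$ this differs from the usual action by $Y_j\mapsto-Y_j$, which is harmless.

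We use the following facts from \cite[\S\S3.1.1--3.1.2]{BHHMS2}. The module $\gr D_A(\pi)$ is obtained from $\gr\pi^\vee$ by inverting the classes of the $Y_j$. The map $\psi(\zeta)=\zeta\circ\Phi$ extends continuously to $D_A(\pi)$, and it satisfies $\psi(\zeta Y^{Fi})=\psi(\zeta)Y^i$. The kernel of $\beta$ consists of the $\zeta$ with $\psi(\zeta A)=0$. A finitely generated $A$-module with a semilinear $\OK^\times$-action is projective.

For $k\in\cP$, choose a space $E_k\subseteq\pi^\vee$ of forms factoring through $\pi_k$ which maps isomorphically onto the dual of $\pi_k\cap\pi^{I_1}$. Fix a basis of each $E_k$. For a basis vector $\zeta\in E_k$, we call $\zeta Z^bY^a$ \emph{normal} if for all $j$
\[a_jb_j=0,\qquad a_j=0\text{ if }k+e_j\in\cP,\qquad b_j=0\text{ if }k-e_j\in\cP.\]
The next lemma is essentially \cite[Thm.~3.3.2.1]{BHHMS2}.

\begin{lemma}\label{L:gen}
Suppose that $\pi$ satisfies (ii), and let $\zeta\in E_k$. Then $\zeta X_j$ and $\zeta Z_jY_j$ lie in $\pi^\vee\fm^3$, and so does $\zeta Y_j$ if $k+e_j\in\cP$. The normal elements with $\|a+b\|\geq n$ span $\pi^\vee\fm^n$ topologically. Moreover, $\pi$ is in $\cC$, and $D_A(\pi)$ is generated by the $E_k$ with $k$ maximal.
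\end{lemma}

\begin{proof}
By (ii), no $\chi(k)$ with $k\in\cP$ occurs in $\pi[\fm^3]/\pi[\fm]$. This gives the first assertion, and also $\zeta Z_j\in\pi^\vee\fm^3$ if $k-e_j\in\cP$. Hence the normal elements span $\gr\pi^\vee$. After inverting the $Y_j$, only those with $b=0$ and $k$ maximal survive. We conclude by completeness.
\end{proof}

A \emph{projective system} is a family $x=(x_i)_{i\in\ZZ^f}$ in $\pi$ with $Y^ax_i=x_{i-a}$ for all $a\geq0$. It is \emph{bounded} if there is $C$ such that $\lambda x_i\neq0$ implies $\deg\lambda\leq\|i\|+C$. A \emph{Frobenius system} is a finite sum of projective systems of the form
\begin{equation}\label{E:frob}
\theta_i=Y^{z+Fi'-i}\Phi x_{i'}\qquad(i'\gg0),
\end{equation}
with $z\in\ZZ^f$ and $x$ bounded.

\begin{lemma}\label{L:crit}
Let $\theta^1,\dots,\theta^d$ be Frobenius systems, and let $\zeta_l\in\pi^\vee$ and $k_l\in\ZZ^f$ for $1\leq l\leq d$. Suppose that the matrix $\big(\zeta_l(\theta^{l'}_{k_l+i})\big)_{l,l'}$ is invertible for $i=0$, and zero for all $i\neq0$ with $\|i\|\leq0$. Then the $\beta(\zeta_l)$ are linearly independent over $A$. If moreover $D_A(\pi)$ is generated by $d$ elements, then it is free of rank $d$ and $\beta$ is an isomorphism.
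\end{lemma}

\begin{proof}
A bounded system $x$ defines a continuous linear form on $D_A(\pi)$ by $\langle\zeta Y^{-i},x\rangle=\zeta(x_i)$. For $\theta$ as in \eqref{E:frob}, the continuous form $\langle\,\cdot\,,\theta\rangle=\langle\psi(\,\cdot\,Y^z),x\rangle$ sends $\zeta Y^{-i}$ to $\zeta(\theta_i)$. It kills $\ker\beta$.

Suppose that $\zeta=\sum_l\zeta_lY^{-k_l}a_l$ lies in $\ker\beta$, with $a_l\in A$ not all zero. Let $Y^i$ be a monomial of least total degree occurring in some $a_l$, and let $c_l$ be its coefficient in $a_l$. Then $0=\langle\zeta Y^{-i},\theta^{l'}\rangle=\sum_lc_l\zeta_l(\theta^{l'}_{k_l})$ for all $l'$, a contradiction.

Suppose now that $D_A(\pi)$ has $d$ generators. Since $A$ is a domain, $D_A(\pi)$ is then free of rank $d$ and $\beta$ is injective. The cokernel of $\beta$ is torsion and projective, so it is zero.
\end{proof}

\section{The semisimple case}\label{S:ss}

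In this section $\rhobar$ is semisimple. We prove Theorem \ref{T:ss}, which contains Theorem \ref{T:main}(a).

\begin{lemma}\label{L:ham}
We have $\|\tilde k^{J,S}\|\geq2|J|+2|S|$. If $\tilde k^{J,S}+\pos\lambda\equiv k\in\cP$, then $\|\tilde k^{J,S}\|+\val\lambda\geq2\|\delta(k)\|$.
\end{lemma}

\begin{proof}
The first assertion follows from $h\geq\un3$ and $s^J\geq\un2$. Let $T$ be the set of $j\notin J\Delta S$ with $\delta(k)_j=1$. It suffices to prove $\val\lambda\geq2|T|$.

Write $a-b=k-k^{J,S}+u(n)$. By Lemma \ref{L:carry}, at most $\|b\|$ indices $j$ have $n_j<0$. For every $j$ we have $a_j\geq n^+_{j+1}-n^+_j$. If $j+1\in T$ and $n_{j+1}\geq0$, we even have $a_j\geq2+n^+_{j+1}-n^+_j$. Summing gives $\|a\|\geq2(|T|-\|b\|)$. We conclude since $\val\lambda\geq\|a\|+2\|b\|$.
\end{proof}

For $\sigma\in W(\rhobar)$, let $U_\sigma$ be the eigenspace of $\pi^{I_1}$ for the character of $\sigma^{I_1}$. By \eqref{E:inv} it lies in the socle of $\pi$, so $U=\bigoplus_\sigma U_\sigma$ has dimension $d$. The space $\Pi U_\sigma$ lies in $D_{0,\sigma'}^{\oplus m}$ for a weight $\sigma'$, and $\sigma\mapsto\sigma'$ is a permutation of $W(\rhobar)$ \cite[Lemma~15.2]{BP12}. A nonzero vector of $\Pi U_\sigma$ generates the quotient with socle $\sigma'$ of a principal series. By \S\ref{S:ps}, we get an injection
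\[Y^{\ell(\sigma)}\Phi:U_\sigma\to U_{\sigma'},\]
where $\ell(\sigma)$ is a vector $\ell^{\emptyset,S}$ for the origin $\sigma'$. Together these maps form a bijection $\Theta:U\to U$.

We call $x$ \emph{$(\sigma,i)$-sharp} if the following hold for the origin $\sigma$: $x\in\pi_i$, $\dt(x)\leq\|i\|$, and $Y^ax=0$ for all $a\neq i$ with $\|a\|=\|i\|$. The elements of $U_\sigma$ are $(\sigma,0)$-sharp.

\begin{proposition}\label{P:sharp}
If $x$ is $(\sigma,i)$-sharp, then $\Phi x$ is $(\sigma',\ell(\sigma)+Fi)$-sharp.
\end{proposition}

\begin{proof}
Take $\sigma'$ as the origin. Write $\sigma=\sigma_{J_1}$, $k_1=k^{J_1}$ and $z=\ell(\sigma)+Fi$. By Lemma \ref{L:comb}(ii), $\ell(\sigma)=\kappa(k_1)$.

Suppose that $0\neq\lambda x\in\pi_k$ with $k\in\cP$. Let $N$ be the number of coordinates in which $\delta(k)$ and $\delta(k_1)$ differ. The character $\chi(k^{J,S})$ depends only on $\sigma_J$ and $S$, and $\delta(k^{J,S})=e^{J\Delta S}$. So for the origin $\sigma$, the character of $\lambda x$ has $\|\delta\|=N$. Lemmas \ref{L:B}(iii) and \ref{L:ham}, applied for that origin, give $2N+\val\lambda\leq\|i\|$.

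Next we compare the terms $\nu_j$ of \eqref{E:nu} for $k$ and $k_1$. Their difference is always at most $p$. It is less than $p$ if the two values of $\delta_j$ differ. If the values of $\delta_j$ and $\delta_{j+1}$ agree, it is at most $0$ because $k_1$ is maximal, and it is negative if the values of $\eta_j$ differ. Hence $\|\kappa(k)\|\leq\|\kappa(k_1)\|+2pN$, with equality only if $k=k_1$.

It follows that $\ds(x)\leq\|z\|$, and that $\Sigma(x)\subseteq\{z\}$ if equality holds. By Proposition \ref{P:key}(i), $\dt(\Phi x)\leq\|z\|$. Suppose that $Y^a\Phi x\neq0$ with $\|a\|=\|z\|$. By Lemmas \ref{L:B}(iii) and \ref{L:ham}, we must have $B_{\emptyset,\emptyset}Y^a\Phi x\neq0$. Then $a=z$ by case (a) of Proposition \ref{P:key}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ss}]
Let $v\in U_\sigma$ and $v_n=\Theta^{-n}v$. Write $v_n=Y^{\ell_n}\Phi v_{n+1}$ with $\ell_n\geq\un2$, and put $i_n=\sum_{t<n}F^t\ell_t$. By Proposition \ref{P:sharp}, $\Phi^nv_n$ is $(\sigma,i_n)$-sharp. Define
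\[x_i(v)=Y^{i_n-i}\Phi^nv_n\qquad(n\gg0).\]
This is a projective system with $x_0(v)=v$, and $\dt(x_i(v))\leq\|i\|$ for the origin $\sigma$. By Lemma \ref{L:ham}, $\dt$ is nonnegative on nonzero vectors. So $x(v)$ is bounded, and by sharpness $x_i(v)=0$ for all $i\neq0$ with $\|i\|\leq0$. It is a Frobenius system, since $x_i(v)=Y^{\ell_0+Fi'-i}\Phi x_{i'}(v_1)$.

We apply Lemma \ref{L:crit} to a basis of eigenvectors of $U$ and to forms dual to it, with all $k_l=0$. This gives the first assertion. The maximal elements of $\cP$ are the $k^J$. So under (ii), Lemma \ref{L:gen} shows that $\pi$ is in $\cC$ and that $D_A(\pi)$ has $d$ generators. This gives the second assertion.
\end{proof}

\begin{proposition}\label{P:opt}
Let $f\geq3$, and let $\rhobar$ be semisimple and generic. If some $\pi$ satisfies (i) and (ii), then $\rhobar$ is $2$-generic.
\end{proposition}

\begin{proof}
Suppose not. Then $s^J_j\leq1$ for some $J$ and $j$. Take as the origin a weight whose $j$-th parameter is minimal. Then $t_j=1$ and $h_j\in\{1,2\}$. Since $f\geq3$, we can choose $J$ with $j\in J$, $j+1\notin J$ and $\iota_{j+1}(e^J_{j+2})=0$. Then $s^J_j=h_j$, and $k=k^J+h_je_j$ lies in $\cP$, with $\delta(k)=e^J+e_{j+1}$.

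In $\sigma_J\subseteq\pi$, take the tensor product of the lowest weight vector in the $j$-th factor and the highest weight vectors in the other factors. It has character $\chi(k)$ and lies in $\pi[\fm^3]\setminus\pi[\fm]$. By \eqref{E:inv}, this contradicts (ii).
\end{proof}

\section{The reducible case}\label{S:red}

In this section we prove Theorem \ref{T:main}(b). So $\pi$ satisfies (i) and (ii), and $\un6\leq h\leq\un{p-8}$. We put $i_*=h+\un1$.

\subsection{Formal projective systems}

Let $P=\bigoplus_{k\in\cP}E_k\otimes\Lambda$. It surjects onto $\pi^\vee$, so $\pi$ is contained in the continuous dual $P^\vee$. A \emph{monomial of $P$} is an element $\mu=\zeta\lambda$, where $\zeta$ is a basis vector of some $E_k$ and $\lambda=Z^bX^cY^a$. We put
\[\pos\mu=k+\pos\lambda,\quad\lev\mu=\lev\lambda,\quad\val\mu=\|k\|+\val\lambda,\quad\deg^+\mu=\|\kappa(k)\|/p+\deg^+\lambda.\]
We define $\to$ and $\prec$ as in \S\ref{S:iw}. Allowing $a\in\ZZ^f$ gives the \emph{Laurent monomials}. Such a monomial is \emph{terminal} if $b=c=0$ and $k$ is maximal.

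\begin{lemma}\label{L:gap}
Let $\mu=\zeta Z^bY^a$ be normal with $(a,b)\neq(0,0)$. Suppose that $\pos\mu=k+u(n)$ with $k\in\cP$. Then $\deg^+\mu\geq\|\kappa(k)\|/p+3$. Moreover, either $n=0$ and $\lev\mu=0$, or $\|n\|+\lev\mu\geq1+2\|n^-\|$.
\end{lemma}

\begin{proof}
The last assertion follows from Lemma \ref{L:carry} with $g=4$. Say $\zeta\in E_{k'}$. Let $T$ be the set of $j$ such that $n_j\neq0$ or $\delta(k)_j\neq\delta(k')_j$.

Suppose that $j,j+1\notin T$. Then $a_j-b_j=k_j-k'_j\in\{0,\pm1\}$ and $k'+(k_j-k'_j)e_j\in\cP$. Normality gives $a_j=b_j=0$ and $k_j=k'_j$. Hence $T\neq\emptyset$, and \eqref{E:nu} gives $\|\kappa(k)\|-\|\kappa(k')\|\leq2p|T|$.

Suppose that $j+1\in T$. Then
\[a_j+b_j\geq\big|pn_{j+1}+h_j(\delta(k)-\delta(k'))_{j+1}\big|-|n_j|-1\geq5+|n_{j+1}|-|n_j|.\]
Summing gives $\|a+b\|\geq5|T|$. Therefore $\deg^+\mu-\|\kappa(k)\|/p\geq3|T|$.
\end{proof}

\begin{lemma}\label{L:rule}
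For each non-terminal $\mu=\zeta Z^bX^c$ there is $d\geq0$ with $\pos\mu+d\leq i_*$, and a convergent relation in $\pi^\vee$
\begin{equation}\label{E:rule}
\mu Y^d=\sum_{\mu'\succ\mu Y^d}c_{\mu'}\mu'\qquad(c_{\mu'}\in\FF),
\end{equation}
where the $\mu'$ are monomials of $P$. If $b=c=0$, then $d$ is one of the $e_j$. Moreover, the terminal monomials with $\pos=i_*$ restrict to a basis of the dual of $\pi_{i_*}\cap\pi^{K_1}$.
\end{lemma}

\begin{proof}
Let $\zeta\in E_k$. Suppose first that $b=c=0$, and choose $j$ with $k+e_j\in\cP$. By Lemma \ref{L:gen}, $\zeta Y_j$ is a combination of normal monomials as in Lemma \ref{L:gap}, for $k+e_j$. Since $\|\kappa(k+e_j)\|\geq\|\kappa(k)\|$, this gives \eqref{E:rule}.

Next consider the monomials of $P$ with $\pos=i_*+u(n)$ for some $n$. We call such a monomial \emph{flat} if $n=0$ and $\lev=0$, and \emph{high} otherwise. By Lemma \ref{L:carry}, a high monomial satisfies
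\begin{equation}\label{E:high}
\|n\|+\lev\geq1+2\|n^-\|.
\end{equation}
It also kills $\pi^{K_1}$. This is clear if $\lev>0$. If $\lev=0$, then $0\neq n\geq0$, and $a_j\geq1+pn_{j+1}-n_j\geq p$ when $n_{j+1}$ is maximal.

There are finitely many flat monomials, and each has $a\geq\un1$. So repeated use of the relations already chosen writes each flat monomial as a combination of terminal flat monomials and high monomials, without decreasing $\deg^+$. Hence the $m2^f$ terminal flat monomials span the dual of $\pi_{i_*}\cap\pi^{K_1}$.

For each $T\subseteq\cJ$, the injective envelope of $\sigma_\emptyset$ has a constituent with parameters $\un{p-1}-r-2e^T$ and highest weight $\chi(r+e^T)$ \cite[Lemma~3.2]{BP12}. These $2^f$ weights occur in $D_0(\rhobar)$, and each contains $\chi(i_*)$. So $\dim(\pi_{i_*}\cap\pi^{K_1})\geq m2^f$. This proves the last assertion.

Now let $\mu_0$ be $\zeta Z_jY_j$ or $\zeta X_j$. By Lemmas \ref{L:gen} and \ref{L:gap}, it is a combination of monomials with larger $\deg^+$. Multiply this relation by $Y^{i_*-k}$ and reduce the flat monomials as above. Since $\mu_0$ kills $\pi^{K_1}$, the terminal flat monomials have coefficient zero. Only high monomials remain, so \eqref{E:high} gives \eqref{E:rule}. Thus $d=i_*-k+e_j$ works for $\zeta Z_j$, and $d=i_*-k$ works for $\zeta X_j$.

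For general $\mu$, we take the relation for $\zeta$ followed by the first letter. We multiply it on the right by the remaining letters and reorder using Lemma \ref{L:order}.
\end{proof}

Fix these relations. Given a non-terminal Laurent monomial $\mu Y^a$, with $\mu$ as in Lemma \ref{L:rule}, we formally replace it by $\sum c_{\mu'}\mu'Y^{a-d}$, and we iterate. Each step increases $\deg^+$ by at least $1/(2p)$, and produces finitely many terms below any bound on $\deg^+$. So each monomial $\mu$ of $P$ yields a well-defined series $\tau(\mu)$ of terminal Laurent monomials. We do not yet know that $\tau$ factors through $\pi^\vee$.

Let $V=\bigoplus_{k\text{ maximal}}V_k$, where $V_k$ is the dual of $E_k$. Then $\dim V=m2^f$. For $i\in\ZZ^f$, we define a linear map $\xi_i:V\to P^\vee$ by
\[\xi_i(v)(\mu)=\sum_\zeta v(\zeta)\cdot\big(\text{coefficient of }\zeta Y^{i-k}\text{ in }\tau(\mu)\big)\qquad(v\in V_k),\]
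where $\zeta$ runs through the basis of $E_k$. By construction $Y^a\xi_i=\xi_{i-a}$, and for $v\in V_k$
\begin{equation}\label{E:supp}
\xi_i(v)(\mu)\neq0\quad\Longrightarrow\quad\mu=\zeta Y^{i-k}\ \text{ or }\ \mu\prec\zeta Y^{i-k}\quad\text{for some }\zeta\in E_k.
\end{equation}
In particular $\xi_i(v)$ is continuous, and it has character $\chi(i)$. Our aim is to show that $\xi_i(V)\subseteq\pi$ for all $i$. For $k$ maximal we put $\kappa_k(i)=\kappa(k)+F(i-k)$. With $\delta=\delta(k)$, we have
\begin{equation}\label{E:kappa}
\kappa_k(i)_j=h_j\delta_{j+1}+p-1+p(i_{j+1}-h_{j+1}\delta_{j+2}).
\end{equation}

\begin{lemma}\label{L:xi}
\begin{enumerate}
\item The map $\xi_{i_*}$ is an isomorphism from $V$ onto $\pi_{i_*}\cap\pi^{K_1}$.
\item Let $v\in V_k$, and suppose that $x=\xi_i(v)$ lies in $\pi$. Then $\ds(x)\leq\|\kappa_k(i)\|$. If equality holds, then $\Sigma(x)\subseteq\{\kappa_k(i)\}$.
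\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{L:rule}, there is a bijection $v\leftrightarrow x$ between the two spaces such that $x$ and $\xi_{i_*}(v)$ agree on the terminal flat monomials. Both kill the high monomials; for $\xi_{i_*}(v)$ this follows from \eqref{E:high} and \eqref{E:supp}. Both respect the relations used to reduce the other flat monomials. Hence they are equal.

(ii) Suppose that $0\neq\lambda x\in\pi_{k'}$ with $k'\in\cP$. Some normal $\mu$ with $\pos\mu\equiv k'$ is nonzero on $\lambda x$. Lemma \ref{L:gap}, Lemma \ref{L:order} and \eqref{E:supp} give
\[\|\kappa(k')\|/p+\deg\lambda\leq\deg^+\mu+\deg^+\lambda\leq\|\kappa_k(i)\|/p.\]
If $\lambda=Y^a$ and both are equalities, then $\mu\in E_{k'}$ and $\mu Y^a=\zeta Y^{i-k}$. So $k'=k$ and $a=i-k$.
\end{proof}

Write $i\in\ZZ^f$ uniquely as
\[i=\bar\imath+u(N),\qquad-\un4\leq\bar\imath\leq\un{p-5},\quad\bar\imath\neq\un{p-5}.\]
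The \emph{height} of $i$ is $\hgt(i)=\|N\|$.

\begin{lemma}\label{L:height}
\begin{enumerate}
\item Let $\mu$ be a monomial of $P$, and let $\mu'$ be a Laurent monomial with $\mu\to\mu'$ and $\pos\mu'=\bar\imath+u(n)$. Then $\|n\|+\lev\mu'\geq2\|n^-\|$. In particular, $\xi_i\neq0$ implies $\|N\|\geq2\|N^-\|$.
\item For $a\geq0$ we have $\hgt(h+a)\leq\|a\|/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\mu'=\mu$ this is Lemma \ref{L:carry} with $g=3$, since $\bar\imath-k\leq\un{p-4}$ for all $k\in\cP$. The general case follows by adding \eqref{E:arrow}. The last assertion then follows from \eqref{E:supp}.

(ii) For $i=h+a$ we have $-a=(h-\bar\imath)+u(-N)$ and $h-\bar\imath\leq\un{p-4}$. So $\|a\|\geq3\|N^+\|$ by Lemma \ref{L:carry}.
\end{proof}

\subsection{The descent}

We call $i\in\ZZ^f$ \emph{accessible} if there is $a\geq0$ with $\xi_{h+a}(V)\subseteq\pi$ and $i\leq\un{p-1}+Fa$. Then $i\leq\kappa_k(h+a)$ by \eqref{E:kappa}, and we define a linear map $\theta_i:V\to\pi_i$ by
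\[\theta_i(v)=Y^{\kappa_k(h+a)-i}\,\Phi\,\xi_{h+a}(v)\qquad(v\in V_k).\]
This does not depend on $a$, by \eqref{E:Phi} and because the minimum of two possible $a$ is again possible. Any vector below an accessible vector is accessible, and $Y^b\theta_i=\theta_{i-b}$. By Lemma \ref{L:xi}(i), every $i\leq\un{2p-1}$ is accessible. Lemma \ref{L:xi}(ii) and Proposition \ref{P:key} give
\begin{equation}\label{E:theta}
\dt(\theta_i(v))\leq\|i\|.
\end{equation}

For $n\in\ZZ^f$ we define an endomorphism $g_n$ of $V$. For $k$ maximal and $\zeta\in E_k$, we put $(g_nv)(\zeta)=\zeta(\theta_{k+u(n)}(v))$ if $k+u(n)$ is accessible, and $(g_nv)(\zeta)=0$ otherwise.

\begin{lemma}\label{L:g}
If $n\neq0$ and $\|n\|\leq0$, then $g_n=0$.
\end{lemma}

\begin{proof}
Suppose that $y=\theta_{k+u(n)}(v)\neq0$, with $v\in V_{k'}$ and $\|n\|\leq0$. Write $y=Y^{z-k-u(n)}\Phi x$, where $x=\xi_{h+a}(v)$ and $z=\kappa_{k'}(h+a)$. By \eqref{E:theta} and Lemma \ref{L:low}, $\|n\|=0$ and $z-u(n)$ is an exponent of $x$. Hence $\ds(x)=\|z\|$ and $\Sigma(x)\subseteq\{z\}$. By \eqref{E:kappa}, case (b) of Proposition \ref{P:key}(ii) applies. So $z-u(n)=z$, that is, $n=0$.
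\end{proof}

\begin{proposition}\label{P:exp}
Let $i=\bar\imath+u(N)$ have height $W\geq2\|N^-\|$. If $W\geq2$, assume that $\xi_{i'}(V)\subseteq\pi$ whenever $\hgt(i')<W$. Then $i$ is accessible and
\begin{equation}\label{E:exp}
\theta_i=\xi_i\circ g_0+\sum_{\|n\|>0}\xi_{i-u(n)}\circ g_n.
\end{equation}
The sum is finite by Lemma \ref{L:height}(i).
\end{proposition}

\begin{proof}
\textbf{Claim.} If $\|N'^-\|\leq\|N'^+\|\leq W+2\lfloor W/2\rfloor$, then $\un{p-5}+u(N')$ is accessible.

\smallskip Put $a_{j+1}=N'^+_{j+1}+\lfloor N'^-_j/5\rfloor$. Then $\un{p-5}+u(N')\leq\un{p-1}+Fa$ and $\|a\|\leq\frac65\|N'^+\|$. If $W\leq1$, then $\|a\|\leq1$, so $h+a\leq i_*$ and Lemma \ref{L:xi}(i) applies. If $W\geq2$, Lemma \ref{L:height}(ii) gives $\hgt(h+a)\leq\frac45W<W$. This proves the claim. Taking $N'=N$ shows that $i$ is accessible.

\smallskip Fix $v\in V$. Let $\mu'=\zeta Z^bX^cY^a$ be a Laurent monomial, with $\zeta\in E_k$, such that $i-a$ is accessible. We define its \emph{value} to be $\zeta(Z^bX^c\theta_{i-a}(v))$. By \eqref{E:theta} and Lemma \ref{L:low}, the value is zero if $\val\mu'>\|i\|$.

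Let $\mu$ be a monomial of $P$ with $\pos\mu\equiv i$. Its value is $\theta_i(v)(\mu)$. We run the process defining $\tau(\mu)$, and we discard every term with $\val>\|i\|$. The process then stops, since $\deg^+-\val$ is bounded above.

We check that each substitution preserves the value. Let $\mu'$ as above be a non-terminal term which is kept, and write $\pos\mu'=\bar\imath+u(n)$. By Lemma \ref{L:height}(i),
\[2\|n^-\|\leq\|n\|+\lev\mu'\leq W.\]
So $N'=N-n$ satisfies $\|N'\|\geq0$ and $\|N'^+\|\leq\|N^+\|+\|n^-\|\leq W+2\lfloor W/2\rfloor$. With $d$ as in Lemma \ref{L:rule}, we have
\[i-a+d=k-b+d+u(N')\leq i_*+u(N').\]
By the claim, $i-a+d$ is accessible. So we may evaluate the relation \eqref{E:rule} on $\theta_{i-a+d}(v)\in\pi$. This shows that the new terms have values, and that these add up to the value of $\mu'$.

At the end only terminal monomials $\zeta Y^{i-u(n)-k}$ with $\|n\|\geq0$ remain. They have the same coefficients as in $\tau(\mu)$, because $\val$ never decreases along the process. The value of such a monomial is $(g_nv)(\zeta)$. With Lemma \ref{L:g}, this proves \eqref{E:exp}.
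\end{proof}

\begin{proposition}\label{P:inv}
The endomorphism $g_0$ is bijective.
\end{proposition}

\begin{proof}
By Proposition \ref{P:exp} with $W=0$, we have $\theta_{i_*}=\xi_{i_*}\circ g_0$. So $\ker g_0=\ker\theta_{i_*}$.

We first show that this kernel is the sum of its intersections with the $V_k$. Let $v=\sum_kv_k$ lie in it, with $v_k\in V_k$. Fix $j$ and put $i=i_*+u_j$. By Proposition \ref{P:exp} with $W=1$ and Lemma \ref{L:height}(i), $\theta_i(v)$ lies in $\xi_{i_*}(V)\subseteq\pi^{K_1}$. Hence $X_j\theta_i(v)=0$.

On the other hand, $\theta_i(v_k)=Y^a\Phi x$ with $x=\xi_{i_*}(v_k)$ and $a=\kappa_k(i_*)-i\geq\un1$. By Lemma \ref{L:order}(ii), the vector
\[X_j\theta_i(v_k)-a_j\theta_{i_*}(v_k)\in\pi_{i_*}\]
is a combination of $Y^a\Phi X_jx$ and of vectors $\lambda\Phi x$ with $\val\lambda>\|a\|+p-1$. By Proposition \ref{P:key} and Lemma \ref{L:xi}(ii), all of these have $\dt<\|i_*\|$. So the vector is zero by Lemma \ref{L:low}. By \eqref{E:kappa}, $a_j$ equals $h_j\delta(k)_{j+1}-1-i_j$ modulo $p$. Since $h_j\neq0$ in $\FF$, we get $\sum_k\delta(k)_{j+1}v_k\in\ker g_0$. This holds for all $j$, and $\delta$ separates the maximal elements. Hence each $v_k$ lies in $\ker g_0$.

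It remains to show that $\theta_{i_*}(v)\neq0$ for $0\neq v\in V_k$. The vector $x=\xi_k(v)\in\pi$ is nonzero. By Lemma \ref{L:gap} and \eqref{E:supp}, it is fixed by $I_1$. So is $\Pi x$, and Lemma \ref{L:B}(iii) gives $B_{J,S}\Pi x\neq0$ for some $J,S$. Thus $k^J+\ell^{J,S}$ is an exponent of $x$. Since $\ds(x)=\|\kappa(k)\|$, Lemma \ref{L:comb}(ii) and Proposition \ref{P:key}(i) force $k^J+\ell^{J,S}=\kappa(k)$. Therefore
\[Y^{i_*-k^J}\theta_{i_*}(v)=\theta_{k^J}(v)=Y^{\ell^{J,S}}\Phi x\neq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
We prove that $\xi_i(V)\subseteq\pi$ by induction on $\hgt(i)$. By Lemma \ref{L:height}(i), $\xi_i=0$ unless $\hgt(i)\geq2\|N^-\|$. In that case Proposition \ref{P:exp} applies. In \eqref{E:exp}, the map $\theta_i$ takes values in $\pi$, and so do the terms of the sum by induction. Since $g_0$ is bijective, $\xi_i$ takes values in $\pi$.

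So every $i$ is accessible. By \eqref{E:supp}, each $(\xi_i(v))_i$ is a bounded projective system in $\pi$, and hence each $(\theta_i(v))_i$ is a Frobenius system. Let $v$ run through a basis of $V$. Let $\zeta_l$ run through the bases of the $E_k$ with $k$ maximal, and put $k_l=k$. By Lemma \ref{L:g} and Proposition \ref{P:inv}, the hypotheses of Lemma \ref{L:crit} hold with $d=m2^f$. By Lemma \ref{L:gen}, $\pi$ is in $\cC$ and the $\zeta_l$ generate $D_A(\pi)$. Hence $D_A(\pi)$ is free of rank $m2^f$ and $\beta$ is an isomorphism.
\end{proof}

\begin{thebibliography}{BHHMS4}
\bibitem[Ber]{Ber} L.~Bertoletti, \emph{Finite length for unramified $\GL_2$: beyond multiplicity one, non-semisimple case}, arXiv:2607.23129.
\bibitem[BHHMS1]{BHHMS1} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for $\GL_2$}, Invent. Math. 234 (2023), 1--128.
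\bibitem[BHHMS2]{BHHMS2} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Conjectures and results on modular representations of $\GL_n(K)$ for a $p$-adic field $K$}, arXiv:2102.06188.
\bibitem[BHHMS3]{BHHMS3} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Multivariable $(\varphi,\OK^\times)$-modules and local-global compatibility}, arXiv:2211.00438.
\bibitem[BHHMS4]{BHHMS4} C.~Breuil, F.~Herzig, Y.~Hu, S.~Morra, B.~Schraen, \emph{Finite length for unramified $\GL_2$}, arXiv:2501.03644.
\bibitem[BP12]{BP12} C.~Breuil, V.~Pa\v{s}k\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. 216 (2012).
\bibitem[Bre14]{Bre14} C.~Breuil, \emph{Sur un probl\`eme de compatibilit\'e local-global modulo $p$ pour $\GL_2$}, J. Reine Angew. Math. 692 (2014), 1--76.
\bibitem[Wan22]{Wang1} Y.~Wang, \emph{On the mod $p$ cohomology for $\GL_2$}, arXiv:2209.09639.
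\bibitem[Wan24]{Wang} Y.~Wang, \emph{On the rank of the multivariable $(\varphi,\OK^\times)$-modules associated to mod $p$ representations of $\GL_2(K)$}, arXiv:2404.00389.
\end{thebibliography}

\end{document}
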